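\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sym}{\mathbb S}
\newcommand{\ix}{\mathbf x}
\newcommand{\iy}{\mathbf y}
\newcommand{\iu}{\mathbf u}
\newcommand{\iv}{\mathbf v}
\newcommand{\ie}{\mathbf e}
\DeclareMathOperator{\tr}{tr}

\title{An Elementary Proof That Convex Quaternary Quartics\\ Are Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Khadir proved in 2019 that a convex form of degree $4$ in $4$ variables is a sum of squares. His proof rests on Blekherman's description, through the Cayley--Bacharach relations, of the cone dual to the sums of squares. We give a short and self-contained proof that uses only the spectral theorem, elementary inequalities, and a Lagrange multiplier. After a linear change of variables that makes the Laplacian of the form proportional to $\|\ix\|^2$, a positive semidefinite Gram matrix can be written down explicitly. With one estimate sharpened, the same argument shows that convex quartic forms in $5$ variables are sums of squares, a case that was open.
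\end{abstract}

\section{Introduction and Main Result}

Among real forms of degree $2d$ in $n$ variables, let $C_{n,2d}$ be the cone of those that are \emph{convex}, and let $\Sigma_{n,2d}$ be the cone of those that are \emph{sums of squares (sos)} of forms of degree $d$. Both cones consist of nonnegative forms. By a theorem of Hilbert \cite{hilbert}, nonnegative forms that are not sos first appear at $(n,2d)=(4,4)$ and $(3,6)$.

Parrilo asked whether convexity always forces a form to be sos. It does not: Blekherman \cite{blek-convex} proved that counterexamples exist when $n$ is large, and Saunderson \cite{saunderson} found an explicit quartic one in $272$ variables. The first positive result beyond Hilbert's cases is due to El Khadir, and our purpose is to give a simpler proof of it.

\begin{theorem}[{El Khadir \cite[Theorem 1.1]{elkhadir}}]\label{thm:main}
A convex quartic form in four variables is a sum of squares of quadratic forms. That is, $C_{4,4}\subseteq\Sigma_{4,4}$.
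\end{theorem}

The only earlier proof known to us is the one in \cite{elkhadir}, which proceeds by duality. Its starting point is a theorem of Blekherman \cite{blek-sos}: a nonnegative quaternary quartic that is not sos is separated from $\Sigma_{4,4}$ by a combination of evaluations at the eight common points of three quadrics, at most two of which are not real. Behind this theorem lie a classification of the extreme rays of the dual of $\Sigma_{4,4}$, the Gorenstein property of complete intersections, and the theorems of Bertini and Cayley--Bacharach. El Khadir then rules out such a separation for convex forms with two generalized Cauchy--Schwarz inequalities, one real and one complex. The recent proof of $C_{3,6}\subseteq\Sigma_{3,6}$ by Mao and Wang \cite{maowang} also starts from Blekherman's classification.

Our proof is direct, and needs no duality, algebraic geometry, or complex numbers. A quartic form $p$ defines a bilinear form $B_p$ on symmetric matrices with $B_p(\ix\ix^T,\ix\ix^T)=p(\ix)$; see Section~\ref{sec:background}. In four variables, consider the quadratic form
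\[
F_p(M):=B_p(M,M)+\tfrac13\,B_p(I,M^2).
\]
In Section~\ref{sec:ineq} we show, by diagonalizing $M$, that $F_p$ is positive semidefinite when $p$ is convex. In Section~\ref{sec:balance} we choose coordinates in which the Laplacian of $p$ is a multiple of $\|\ix\|^2$, which is possible after an arbitrarily small perturbation of $p$. In Section~\ref{sec:proof} we check that in these coordinates
\[
p(\ix)=F_p\bigl(\ix\ix^T-\tfrac14\|\ix\|^2I\bigr),
\]
so that $p$ is sos.

Two ingredients are borrowed, and both are proved here in full. Lemma~\ref{lem:cs} is the quartic case of El Khadir's real Cauchy--Schwarz inequality, and the identity that proves it is also his. Lemma~\ref{lem:balance} is a symmetric version of the scaling of positive matrices and positive maps to doubly stochastic ones, due to Sinkhorn \cite{sinkhorn} and Gurvits \cite{gurvits}. The variational argument we use for it is standard; see the survey \cite{idel}. To our knowledge, the positivity of $F_p$ and its use as a certificate are new.

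The number of variables matters in only one estimate. In Section~\ref{sec:five}, which is not needed for Theorem~\ref{thm:main}, we sharpen that estimate and obtain $C_{5,4}\subseteq\Sigma_{5,4}$. This is one of the next cases left open in \cite[Remark 6.2]{maowang}.

\section{Background and Notation}\label{sec:background}

We write $\ie_1,\dots,\ie_n$ for the standard basis of $\R^n$, $\|\cdot\|$ for the Euclidean norm, and $\Sym^n$ for the space of real symmetric $n\times n$ matrices. A form is \emph{positive definite} if it is positive away from the origin.

\subsection{The biform of a quartic}
Let $p$ be a quartic form on $\R^n$, and let $T_p$ be the symmetric $4$-linear form with $T_p(\ix,\ix,\ix,\ix)=p(\ix)$. As in \cite{elkhadir}, the \emph{biform} of $p$ is
\[
Q_p(\ix,\iy):=T_p(\ix,\ix,\iy,\iy)=\tfrac1{12}\,\iy^T\nabla^2p(\ix)\,\iy .
\]
It is symmetric in $\ix$ and $\iy$, and $Q_p(\ix,\ix)=p(\ix)$. The form $p$ is convex exactly when $Q_p$ is nonnegative.

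\subsection{The bilinear form of a quartic}
For $X,Y\in\Sym^n$, put
\[
B_p(X,Y):=\sum_{i,j,r,s}T_p(\ie_i,\ie_j,\ie_r,\ie_s)\,X_{ij}Y_{rs}.
\]
This is a symmetric bilinear form, and
\[
B_p(\ix\ix^T,\iy\iy^T)=Q_p(\ix,\iy)\qquad\forall\,\ix,\iy\in\R^n .
\]
Since the matrices $\ix\ix^T$ span $\Sym^n$, it follows that a change of variables $q(\ix)=p(S\ix)$ gives
\begin{equation}\label{eq:change}
B_q(X,Y)=B_p(SXS^T,SYS^T).
\end{equation}

\section{A Matrix Inequality for Convex Quartics}\label{sec:ineq}

The following inequality is the heart of the proof.

\begin{proposition}\label{prop:four}
If $p\in C_{4,4}$, then
\[
3B_p(M,M)+B_p(I,M^2)\ge0\qquad\forall M\in\Sym^4 .
\]
\end{proposition}

We deduce it from a bound on the biform.

\begin{lemma}[\cite{elkhadir}]\label{lem:cs}
If $p\in C_{n,4}$, then $Q_p(\ix,\iy)\le\sqrt{p(\ix)p(\iy)}$ for all $\ix,\iy\in\R^n$.
\end{lemma}

\begin{proof}
For every $t>0$, convexity and the symmetry of $T_p$ give
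\[
0\le Q_p(\ix+t\iy,\ix-t\iy)=p(\ix)-2t^2Q_p(\ix,\iy)+t^4p(\iy).
\]
Divide by $2t^2$ and take the infimum over $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Write $M=\sum_i m_i\iv_i\iv_i^T$, where the $\iv_i$ form an orthonormal basis. Let $k$ and $l$ be the numbers of positive and negative eigenvalues $m_i$. Sorting the nonzero vectors $\sqrt{|m_i|}\,\iv_i$ by the sign of $m_i$, we obtain
\begin{equation}\label{eq:PN}
M=P-N,\qquad P=\sum_{i=1}^k\ix_i\ix_i^T,\qquad N=\sum_{j=1}^l\iy_j\iy_j^T ,
\end{equation}
with $P+N=\sum_i|m_i|\iv_i\iv_i^T$. Since $I=\sum_i\iv_i\iv_i^T$, and $Q_p$ is symmetric and nonnegative,
\begin{equation}\label{eq:abs}
B_p(I,M^2)-B_p(P+N,P+N)=\frac12\sum_{i,j}\bigl(|m_i|-|m_j|\bigr)^2\,Q_p(\iv_i,\iv_j)\ge0 .
\end{equation}
Therefore
\begin{align*}
3B_p(M,M)+B_p(I,M^2)&\ge3B_p(P-N,P-N)+B_p(P+N,P+N)\\
&=4\bigl(B_p(P,P)+B_p(N,N)-B_p(P,N)\bigr),
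\end{align*}
and it suffices to show that
\begin{equation}\label{eq:cross}
B_p(P,N)\le\sum_{i=1}^kp(\ix_i)+\sum_{j=1}^lp(\iy_j)\le B_p(P,P)+B_p(N,N).
\end{equation}
The second inequality holds because $B_p(P,P)=\sum_{i,r}Q_p(\ix_i,\ix_r)$ is at least the sum of its diagonal terms, and likewise for $N$. The first is trivial if $kl=0$. Otherwise, $k+l\le4$ gives $kl\le4$, so Lemma~\ref{lem:cs} and the inequality of arithmetic and geometric means yield
\[
Q_p(\ix_i,\iy_j)\le\frac2{\sqrt{kl}}\sqrt{p(\ix_i)p(\iy_j)}\le\frac{p(\ix_i)}l+\frac{p(\iy_j)}k .
\]
Summing over all pairs $(i,j)$ proves the first inequality in \eqref{eq:cross}.
\end{proof}

\section{Balancing a Convex Quartic}\label{sec:balance}

Call a quartic form $p$ on $\R^n$ \emph{balanced} if, for some constant $c$,
\begin{equation}\label{eq:balanced}
B_p(I,Y)=c\,\tr Y\qquad\forall Y\in\Sym^n .
\end{equation}
The Laplacian of $p$ is $12B_p(I,\ix\ix^T)$, so this says that the Laplacian is a multiple of $\|\ix\|^2$.

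\begin{lemma}\label{lem:balance}
If $p\in C_{n,4}$ is positive definite, then $q(\ix)=p(S\ix)$ is balanced for some invertible matrix $S$.
\end{lemma}

\begin{proof}
Let $D\subseteq\Sym^n$ be the closed set of positive semidefinite matrices of determinant $1$, and let $\delta>0$ be the minimum of $p$ on the unit sphere. If $X\in D$ has spectral decomposition $\sum_i\lambda_i\iv_i\iv_i^T$, then
\[
B_p(X,X)=\sum_{i,j}\lambda_i\lambda_jQ_p(\iv_i,\iv_j)\ge\sum_i\lambda_i^2\,p(\iv_i)\ge\delta\,\tr X^2 .
\]
Hence $B_p(X,X)$ attains its minimum over $D$. Write a minimizer as $SS^T$, and put $q(\ix)=p(S\ix)$. The map $X\mapsto SXS^T$ sends $D$ onto itself, so by \eqref{eq:change} the matrix $I$ minimizes $B_q(X,X)$ over $D$.

Near $I$, the set $D$ is defined by the single equation $\det X=1$. The derivatives of $B_q(X,X)$ and $\det X$ at $I$ in a direction $Y\in\Sym^n$ are $2B_q(I,Y)$ and $\tr Y$. The Lagrange multiplier rule now gives \eqref{eq:balanced} for $q$.
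\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $n=4$ and $p\in C_{n,4}$. We keep the letter $n$ so that the argument can be reused in Section~\ref{sec:five}.

\medskip
\noindent\textbf{The positive definite case.}
An invertible linear change of variables preserves convexity and the property of being a sum of a given number of squares. By Lemma~\ref{lem:balance}, we may thus assume that $p$ satisfies \eqref{eq:balanced}. By Proposition~\ref{prop:four}, the quadratic form
\[
F_p(M):=B_p(M,M)+\frac1{n-1}\,B_p(I,M^2)
\]
is positive semidefinite on $\Sym^n$. We can therefore write $F_p=\ell_1^2+\dots+\ell_m^2$, where $m=\dim\Sym^n$ and the $\ell_i$ are linear forms on $\Sym^n$. Now set
\[
M_\ix:=\ix\ix^T-\frac{\|\ix\|^2}n\,I .
\]
By \eqref{eq:balanced}, we have $B_p(I,\ix\ix^T)=c\|\ix\|^2$ and $B_p(I,I)=cn$. Consequently,
\[
B_p(M_\ix,M_\ix)=p(\ix)-\frac cn\|\ix\|^4
\qquad\text{and}\qquad
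B_p(I,M_\ix^2)=c\,\tr M_\ix^2=\frac{c(n-1)}n\|\ix\|^4 .
\]
The multiples of $\|\ix\|^4$ cancel in $F_p(M_\ix)$, leaving
\[
p(\ix)=F_p(M_\ix)=\sum_{i=1}^m\ell_i(M_\ix)^2 .
\]
Each $\ell_i(M_\ix)$ is a quadratic form in $\ix$, so $p$ is a sum of $m$ squares.

\medskip
\noindent\textbf{The general case.}
For $0<\varepsilon\le1$, the form $p+\varepsilon\|\ix\|^4$ is convex and positive definite, so it equals $\sum_{i=1}^mq_{i,\varepsilon}^2$ for some quadratic forms $q_{i,\varepsilon}$. This equation bounds the $q_{i,\varepsilon}$ on the unit sphere uniformly in $\varepsilon$. They therefore converge along some sequence $\varepsilon\to0$, and $p$ is the sum of the squares of their limits. This proves Theorem~\ref{thm:main}.\qed

\begin{example}
For $p=x_1^4+\dots+x_4^4$ we have $B_p(X,Y)=\sum_iX_{ii}Y_{ii}$, so $p$ is balanced with $c=1$. The identity $p(\ix)=F_p(M_\ix)$ reads
\[
\sum_ix_i^4=\frac43\sum_i\Bigl(x_i^2-\frac{\|\ix\|^2}4\Bigr)^2+\frac23\sum_{i<j}(x_ix_j)^2 .
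\]
\end{example}

\section{Remarks on the Case of Five Variables}\label{sec:five}

The proof extends to one more variable.

\begin{theorem}\label{thm:five}
$C_{5,4}\subseteq\Sigma_{5,4}$.
\end{theorem}

In \eqref{eq:cross} we discarded the off-diagonal terms of $B_p(P,P)$ and $B_p(N,N)$. To make use of them, we apply Lemma~\ref{lem:cs} to random combinations of the eigenvectors.

\begin{proof}
Section~\ref{sec:proof} uses $n=4$ only to know that $F_p$ is positive semidefinite. It is thus enough to show that, for $p\in C_{5,4}$,
\begin{equation}\label{eq:five}
4B_p(M,M)+B_p(I,M^2)\ge0\qquad\forall M\in\Sym^5 .
\end{equation}
Decompose $M$ as in \eqref{eq:PN}, now with $k+l\le5$, and consider the nonnegative numbers
\[
\alpha:=B_p(P,P),\qquad\beta:=B_p(N,N),\qquad\gamma:=B_p(P,N).
\]
Inequality \eqref{eq:abs} holds in any dimension, and shows that the left side of \eqref{eq:five} is at least $5\alpha+5\beta-6\gamma$. If $kl=0$, then $\gamma=0$ and we are done. Assume that $k,l\ge1$.

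Let $\theta$ be uniformly distributed on the sphere of radius $\sqrt k$ in $\R^k$. Its second and fourth moments are\footnote{A standard Gaussian vector in $\R^k$ can be written as $\rho\theta$, with $\rho\ge0$ independent of $\theta$, $\E\rho^2=1$, and $\E\rho^4=(k+2)/k$. Divide the Gaussian moments by these numbers.}
\[
\E\,\theta_i\theta_j=\delta_{ij},\qquad
\E\,\theta_i\theta_j\theta_r\theta_s=\frac k{k+2}\,(\delta_{ij}\delta_{rs}+\delta_{ir}\delta_{js}+\delta_{is}\delta_{jr}).
\]
With $a_k:=3k/(k+2)$, the random vector $\ix:=\sum_i\theta_i\ix_i$ therefore satisfies
\[
\E\,\ix\ix^T=P,\qquad\E\,p(\ix)=a_k\sum_{i,r}Q_p(\ix_i,\ix_r)=a_k\alpha .
\]
In the same way, and independently of $\ix$, choose a random vector $\iy$ with $\E\,\iy\iy^T=N$ and $\E\,p(\iy)=a_l\beta$. Lemma~\ref{lem:cs} and the Cauchy--Schwarz inequality give
\[
\gamma=\E\,Q_p(\ix,\iy)\le\E\sqrt{p(\ix)p(\iy)}\le\sqrt{a_ka_l\,\alpha\beta}.
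\]
Since $a_k$ increases with $k$ and $k+l\le5$,
\[
a_ka_l\le\max(a_1a_4,\,a_2a_3)=\frac{27}{10}<\frac{25}9 .
\]
Hence $6\gamma\le10\sqrt{\alpha\beta}\le5\alpha+5\beta$, which proves \eqref{eq:five}.
\end{proof}

\begin{remark}
In six variables, $F_p$ need not be positive semidefinite. For $\iu,\iv\in\R^3$, let
\[
p(\iu,\iv)=\|\iu\|^4+6\|\iu\|^2\|\iv\|^2+\|\iv\|^4 .
\]
This form is convex, because $s^4+6s^2t^2+t^4=\frac12\bigl((s+t)^4+(s-t)^4\bigr)$ is convex and is nondecreasing in each of $s,t\ge0$. For $M=\operatorname{diag}(1,1,1,-1,-1,-1)$ we find $\alpha=\beta=5$ and $\gamma=9$, so that
\[
5B_p(M,M)+B_p(I,M^2)=-40+28<0 .
\]
Only the certificate fails here, since $p$ is visibly sos. We do not know whether $C_{6,4}\subseteq\Sigma_{6,4}$. By Theorem~\ref{thm:five} and \cite{saunderson}, the least $n$ with $C_{n,4}\not\subseteq\Sigma_{n,4}$ satisfies $6\le n\le272$.
\end{remark}

\end{document}
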